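\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}\par\vspace{\baselineskip}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\id{{\rm id}}
\def\gr{{\rm gr}\,}

\begin{document}
\title{Symmetric Hopf Algebras and Their Hopf Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hopf algebra $H$ is known to be symmetric as a coalgebra exactly when it is unimodular and $S^2$ is coinner. We strengthen this criterion in two ways. First, in characteristic different from $2$ it is enough to test $S^2$ on the term $H_1$ of the coradical filtration. This is optimal: $H_0$ is not enough, and in characteristic $2$ no fixed term $H_n$ is enough. Second, over any field, $H$ is a Hopf subalgebra of a symmetric Hopf algebra if and only if it has a non-zero integral, $S^2$ is coinner and $S^4$ is implemented by a character. Without the condition on $S^2$ one obtains exactly the Hopf subalgebras of unimodular Hopf algebras. By duality we determine the Hopf quotients of the finite dimensional Hopf algebras that are symmetric as algebras.
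\end{abstract}

\section{Introduction and Preliminaries}

Oberst and Schneider \cite{os} proved that a finite dimensional Hopf algebra is a symmetric algebra if and only if it is unimodular and $S^2$ is inner. The second condition cannot be omitted, by an example of Suzuki \cite{suz}. Casta\~no Iglesias, D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu \cite{cdn} introduced symmetric coalgebras and extended the criterion, in dual form, to arbitrary dimension. They also embedded every semiperfect coalgebra in a symmetric coalgebra, dualizing a result of Tachikawa. The criterion was later carried over to finite tensor categories by Fuchs, Schaumann and Schweigert \cite{fss}. Shibata and Shimizu \cite{ss} developed the corresponding theory of Nakayama functors for coalgebras and Frobenius tensor categories. In all these forms the criterion asks for a trivialization of $S^2$ on the whole Hopf algebra, or of the double dual on the whole category. Moreover, the embedding of \cite{cdn} is only one of coalgebras. The aim of this paper is to find how much of $H$ has to be tested, and to find which Hopf algebras admit an embedding that respects the Hopf structure.\\

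Section 2 contains the identities for integrals that we need. In Section 3 we prove that, in characteristic different from $2$, a unimodular Hopf algebra is symmetric as soon as $S^2$ is coinner on $H_1$ (Theorem \ref{firstorder}). It follows that symmetry passes in both directions between $H$ and $\gr H$ when the coradical is a Hopf subalgebra, and that for pointed $H$ it is decided by unimodularity and the skew-primitive elements. The closest earlier results known to us are those of Radford and Schneider \cite{rs}, who control the even powers of $S$ through $H_1$, of Murray \cite{mur} on Nakayama automorphisms of finite inner order, and of Yadav, Wang and Zhang \cite[Proposition 3.12]{ywz}, who show that a finite tensor category with one simple object is pivotal in odd characteristic. In Section 4 we characterize the Hopf subalgebras of unimodular and of symmetric Hopf algebras, with no restriction on the field or on the dimension (Theorem \ref{embedding}). The embedding can be chosen to split, and it can be chosen to preserve finite dimensionality. A classical special case, in dual form, is that a finite dimensional quasitriangular Hopf algebra is a quotient of its Drinfeld double, which is a symmetric algebra (see \cite{rad}). In Section 5 we show that the hypotheses of both theorems are sharp.\\

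The field $k$ is arbitrary unless we say otherwise, and \cite{dnr}, \cite{mont}, \cite{rad} are our general references. The coradical filtration of a coalgebra $C$ is $C_0\subseteq C_1\subseteq\cdots$, and $C_{-1}=0$. The dual algebra acts on $C$ by $f\cdot c=\sum f(c_2)c_1$ and $c\cdot f=\sum f(c_1)c_2$. For $u$ in the group $U(C^*)$ of invertible elements we put
$$I_u(c)=u^{-1}\cdot c\cdot u=\sum u(c_1)\,c_2\,u^{-1}(c_3).$$
Automorphisms of this form are called {\it coinner}. They preserve every subcoalgebra. They form a normal subgroup of the group of coalgebra automorphisms, because $I_uI_v=I_{vu}$ and $\varphi I_u\varphi^{-1}=I_{u\circ\varphi^{-1}}$. An element of $C^*$ is invertible whenever its restriction to $C_0$ is \cite[Lemma 5.2.10]{mont}. Hence an invertible functional on a subcoalgebra containing $C_0$ extends to an element of $U(C^*)$.

A coalgebra $C$ is {\it symmetric} if it embeds in $C^*$ as a $(C^*,C^*)$-bimodule. A Hopf algebra is called {\it symmetric} here if it is symmetric as a coalgebra. It is {\it unimodular} if there is a non-zero functional on it which is both a left and a right integral. A {\it character} is an algebra morphism to $k$. We use the following two results throughout.

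\begin{theorem} {\rm (\cite{cdn})} \label{cdn}
A Hopf algebra is symmetric if and only if it is unimodular and $S^2$ is coinner.
\end{theorem}

\begin{theorem} {\rm (\cite{ad}, \cite[Theorem 2]{ace})} \label{ace}
A Hopf algebra $H$ has a non-zero integral if and only if $H=H_n$ for some $n$.
\end{theorem}

\section{Integrals and the antipode}

In this section $H$ is a Hopf algebra with a non-zero left integral $\lambda$. We recall from \cite[Chapter 5]{dnr} that $S$ is bijective, that $\lambda$ is unique up to a scalar, and that the bilinear form $\lambda(xy)$ is non-degenerate. There is a grouplike element $g$, called distinguished, such that
$$\sum h_1\lambda(h_2)=\lambda(h)1,\qquad \sum\lambda(h_1)h_2=\lambda(h)g .$$
Thus $H$ is unimodular exactly when $g=1$. By uniqueness of integrals there is a non-zero scalar $\kappa=\kappa(H)$ with
$$\lambda\circ S^2=\kappa\lambda .$$
There is also an algebra automorphism $\sigma$ of $H$ with $\lambda(xy)=\lambda(y\sigma(x))$, see \cite{bbt}. We denote by $\alpha$ the character $\eps\circ\sigma$.

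Computing each of $\sum S(y_1)y_2x_1\lambda(y_3x_2)$ and $\sum\lambda(y_1x_1)S^{-1}(y_3)y_2x_2$ in two ways, we get
\begin{align}
\sum x_1\lambda(yx_2)&=\sum S(y_1)\lambda(y_2x), \label{a}\\
\sum \lambda(yx_1)x_2&=\sum \lambda(y_1x)S^{-1}(y_2)g. \label{b}
\end{align}
The next lemma is Radford's formula, which is due in this generality to Beattie, Bulacu and Torrecillas \cite{bbt}. We include a proof because the exact conventions matter in Section 4.

\begin{lemma} \label{radford}
We have $S^4(h)=g^{-1}I_\alpha(h)g$ for any $h\in H$, and $\alpha(g)=\kappa^{-1}$.
\end{lemma}
{\bf Proof:} Two applications of (\ref{a}) give
$$\sum\sigma(x)_1\lambda(y\sigma(x)_2)=\sum S(y_1)\lambda(xy_2)=\sum S^2(x_1)\lambda(y\sigma(x_2)),$$
and two applications of (\ref{b}) give
$$\sum\lambda(y\sigma(x)_1)\sigma(x)_2=\sum\lambda(xy_1)S^{-1}(y_2)g=\sum\lambda(y\sigma(x_1))g^{-1}S^{-2}(x_2)g.$$
By non-degeneracy these are two formulas for $\Delta(\sigma(x))$. Applying $\eps$ to one tensor factor in each, we find
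$$\sigma(x)=\sum S^2(x_1)\alpha(x_2)=\sum\alpha(x_1)g^{-1}S^{-2}(x_2)g.$$
Applying $S^2$ to the second equality gives the formula for $S^4$. Finally $\lambda(x)=\lambda(\sigma(x))=\kappa\sum\lambda(x_1)\alpha(x_2)=\kappa\alpha(g)\lambda(x)$. \qed

Any functional that implements $S^2$ is an eigenvector for the translation by $g$. This will be the key point in Section 4.

\begin{lemma} \label{translation}
If $S^2=I_u$ with $u\in U(H^*)$, then $u(gh)=\kappa^{-1}u(h)$ for any $h\in H$.
\end{lemma}
{\bf Proof:} Consider the non-degenerate form $D(x,y)=\lambda(xS(y))$ and the coalgebra automorphism $\nu(h)=gS^2(h)$. In (\ref{a}) and (\ref{b}), replace $y$ by $x$ and $x$ by $S(y)$. We obtain
$$\sum x_1D(x_2,y)=\sum D(x,y_1)y_2,\qquad \sum D(x_1,y)x_2=\sum \nu(y_1)D(x,y_2).$$
So for $f\in H^*$,
\begin{equation} \label{D}
D(x\cdot f,y)=D(x,f\cdot y),\qquad D(f\cdot x,y)=D(x,y\cdot(f\circ\nu)).
\end{equation}
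It follows that
\begin{align*}
\kappa D(x,y)&=D(S^2(x),S^2(y))=D(u^{-1}\cdot x\cdot u,\;u^{-1}\cdot y\cdot u)\\
&=D(u^{-1}\cdot x,\;y\cdot u)=D\bigl(x,\;y\cdot (u\,(u^{-1}\circ\nu))\bigr).
\end{align*}
Hence $u\,(u^{-1}\circ\nu)=\kappa\eps$. Since $u^{-1}\circ\nu$ is the inverse of $u\circ\nu$, this says that $u\circ\nu=\kappa^{-1}u$. But $u\circ S^2=uuu^{-1}=u$, so $u(\nu(h))=u(S^2(gh))=u(gh)$. \qed

\section{A first order criterion for symmetry}

\begin{definition}
An automorphism $\varphi$ of a coalgebra $C$ is coinner to first order if there is $u\in U(C^*)$ such that $\varphi$ and $I_u$ induce the same maps on $C_0$ and on $C_1/C_0$.
\end{definition}
This holds in particular if the restriction of $\varphi$ to $C_1$ is coinner. The maps induced by $I_u$ depend only on $u|_{C_0}$. So the condition involves only the coalgebra $C_0$, the $C_0$-bicomodule $C_1/C_0$, and the action of $\varphi$ on them. We begin with a standard filtration argument.

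\begin{lemma} \label{unipotent}
If an automorphism $\psi$ of a coalgebra $C$ induces the identity on $C_0$ and on $C_1/C_0$, then $(\psi-\id)(C_n)\subseteq C_{n-1}$ for any $n$.
\end{lemma}
{\bf Proof:} We use induction, the cases $n=0,1$ being the hypothesis. Let $n\geq 2$ and $W=C_0\ot C+C\ot C_{n-2}$. Then $C_{n-1}=\Delta^{-1}(W)$ and $\Delta(C_n)\subseteq\sum_iC_i\ot C_{n-i}$. The summands with $i\neq 1$ lie in $W$, which is stable under $\psi\ot\psi$. The summand $C_1\ot C_{n-1}$ is sent into $W$ by
$$\psi\ot\psi-\id=(\psi-\id)\ot\psi+\id\ot(\psi-\id),$$
by the induction hypothesis. Thus $\Delta(\psi(c)-c)\in W$ for $c\in C_n$. \qed

\begin{proposition} \label{root}
Let ${\rm char}\,k\neq 2$ and let $C$ be a coalgebra. If ${\rm char}\,k>0$, assume that $C=C_n$ for some $n$. Let $\varphi$ be an automorphism of $C$ which is coinner to first order and whose square is coinner. Then $\varphi$ is coinner.
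\end{proposition}
{\bf Proof:} Choose $u$ as in the definition and put $\psi=I_u^{-1}\varphi$. Since the coinner automorphisms form a normal subgroup, $\psi^2=I_w$ for some $w\in U(C^*)$. By Lemma \ref{unipotent}, $(\psi-\id)^{m+1}$ vanishes on $C_m$ for any $m$. It suffices to show that $\psi$ is coinner.

If ${\rm char}\,k=p>2$, choose $r$ with $p^r>n$. Then $\psi^{p^r}=\id$, so $\psi=(\psi^2)^{(p^r+1)/2}$ is coinner.

Let ${\rm char}\,k=0$. For a finite dimensional subcoalgebra $E$, the subcoalgebra $E+\psi(E)$ is $\psi$-stable, since $\psi^2$ is coinner. So $C$ is the directed union of its finite dimensional $\psi$-stable subcoalgebras $E$, and $\psi$ is unipotent on each of them. Let $w|_E=s_Em_E$ be the multiplicative Jordan decomposition in the algebra $E^*$, with $s_E$ semisimple and $m_E$ unipotent. The operators $I_{s_E}$ and $I_{m_E}$ commute, and they are semisimple and unipotent respectively. Their product $\psi^2|_E$ is unipotent, so $I_{s_E}=\id$ and $\psi^2|_E=I_{m_E}$.

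Put $v_E=\exp(\frac12\log m_E)$. By uniqueness of the Jordan decomposition, the $v_E$ are compatible with restriction, and so are their inverses. Hence they define an element $v\in U(C^*)$. On each $E$ the operators $I_v$ and $\psi$ are unipotent and have the same square. A unipotent operator $X$ equals $\exp(\frac12\log X^2)$, so $\psi=I_v$. \qed

\begin{theorem} \label{firstorder}
For a Hopf algebra $H$ over a field of characteristic different from $2$, the following are equivalent.\\
(1) $H$ is symmetric.\\
(2) $H$ is unimodular and the restriction of $S^2$ to $H_1$ is coinner.\\
(3) $H$ is unimodular and $S^2$ is coinner to first order.
\end{theorem}
{\bf Proof:} $(1)\Rightarrow(2)$ follows from Theorem \ref{cdn}, and $(2)\Rightarrow(3)$ was noted above. Assume (3). As $g=1$, Lemma \ref{radford} gives $S^4=I_\alpha$. The coradical filtration of $H$ is finite by Theorem \ref{ace}. So Proposition \ref{root} shows that $S^2$ is coinner, and Theorem \ref{cdn} gives (1). \qed

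When $H_0$ is a Hopf subalgebra, $\gr H=\bigoplus_n H_n/H_{n-1}$ is a Hopf algebra, and its coradical filtration is the filtration by degree \cite[Lemma 2.3]{as}.

\begin{lemma} \label{grunimodular}
If $H_0$ is a Hopf subalgebra, then $H$ is unimodular if and only if $\gr H$ is.
\end{lemma}
{\bf Proof:} By Theorem \ref{ace}, $H$ has a non-zero integral if and only if $\gr H$ has one. Suppose that this is the case, and let $m$ be minimal with $\lambda(H_m)\neq0$. Let $\bar\lambda$ be the functional on $\gr H$ which is induced by $\lambda$ in degree $m$ and is zero in the other degrees. Take $h\in H_j$ with $j\geq m$, and let $\bar h\in H_j/H_{j-1}$ be its class. Then $(\id\ot\bar\lambda)\Delta(\bar h)$ is the class of $(\id\ot\lambda)\Delta(h)=\lambda(h)1$ in $H_{j-m}/H_{j-m-1}$. This class is $\bar\lambda(\bar h)1$, both for $j=m$ and for $j>m$. In the same way $(\bar\lambda\ot\id)\Delta(\bar h)=\bar\lambda(\bar h)g$. For $j<m$ both equalities are trivial. So $H$ and $\gr H$ have the same distinguished grouplike element. \qed

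\begin{co} \label{graded}
If ${\rm char}\,k\neq2$ and $H_0$ is a Hopf subalgebra, then $H$ is symmetric if and only if $\gr H$ is symmetric.
\end{co}
{\bf Proof:} The coalgebra $H_0$, the bicomodule $H_1/H_0$ and the action of $S^2$ on them are the same for $H$ and for $\gr H$. Apply Lemma \ref{grunimodular} and Theorem \ref{firstorder}. \qed

Let now $H$ be pointed, with group of grouplike elements $G$. For $a\in G$, let $V_a$ be the image in $H_1/H_0$ of the space $\{x\in H\mid\Delta(x)=x\ot1+a\ot x\}$. Let $G'$ be the subgroup of $G$ generated by the elements $a$ with $V_a\neq0$.

\begin{co} \label{pointed}
Let ${\rm char}\,k\neq2$. A pointed Hopf algebra $H$ is symmetric if and only if it is unimodular and there is a group morphism $\theta:G'\to k^\times$ such that $a^{-1}xa=\theta(a)x$ for any $a\in G'$ and $x\in V_a$.
\end{co}
{\bf Proof:} Both $S^2$ and every $I_u$ are the identity on $H_0=kG$. By the Taft--Wilson theorem, $H_1/H_0$ is the sum of the spaces $V_ah$ with $a,h\in G$. For $x\in V_a$ we have
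\begin{equation} \label{skew}
S^2(xh)=(a^{-1}xa)h,\qquad I_u(xh)=u(ah)u(h)^{-1}xh .
\end{equation}
Suppose that these agree for some $u$. The elements $b\in G$ for which $u(bh)/u(h)$ is independent of $h$ form a subgroup. It contains $G'$, and this ratio defines the required morphism $\theta$. Conversely, given $\theta$, choose representatives $h_i$ of the cosets $G'h$ and put $u(bh_i)=\theta(b)$ for $b\in G'$. Then the two expressions in (\ref{skew}) agree. Now apply Theorem \ref{firstorder}. \qed

\section{An embedding theorem for Hopf algebras}

We first treat the case $\kappa=-1$, where it is enough to adjoin one skew-primitive element.

\begin{proposition} \label{onestep}
Let $H$ be a Hopf algebra with a non-zero integral such that $\kappa(H)=-1$ and $S^4=I_\beta$ for a character $\beta$. Then $H$ is a Hopf subalgebra of a unimodular Hopf algebra $K=H\oplus xH$, and the projection $\pi:K\to H$ along $xH$ is a Hopf algebra morphism. If $S^2$ is coinner on $H$, then $K$ is symmetric.
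\end{proposition}
{\bf Proof:} The defining properties of $\lambda$ and $g$ give $\lambda\circ I_\beta=\beta(g)^{-1}\lambda$. Since $\lambda\circ S^4=\kappa^2\lambda=\lambda$, we have $\beta(g)=1$. Consider the character $\chi=\alpha^{-1}\beta$. By Lemma \ref{radford}, $\chi(g)=-1$ and $I_\beta(h)=g^{-1}I_\alpha(h)g$. Replacing $h$ by $I_\alpha^{-1}(h)$ we get $I_\chi(h)=g^{-1}hg$, that is,
$$\sum\chi(h_1)\,gh_2=\sum h_1g\,\chi(h_2).$$
This is exactly the condition for the line $kx$, with action $h\cdot x=\chi(h)x$ and coaction $x\mapsto g\ot x$, to be a Yetter--Drinfeld module over $H$. Its braiding is multiplication by $\chi(g)=-1$. Therefore $k[x]/(x^2)$, with $x$ primitive, is a Hopf algebra in the category of Yetter--Drinfeld modules. Let $K$ be its Radford biproduct with $H$ \cite[Section 11.6]{rad}. Then $K=H\oplus xH$, the map $\pi$ is a Hopf algebra morphism, and
$$x^2=0,\quad hx=\sum\chi(h_1)xh_2,\quad \Delta(x)=x\ot1+g\ot x,\quad S(x)=-g^{-1}x.$$

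Define $\Lambda\in K^*$ by $\Lambda(H)=0$ and $\Lambda(xh)=\lambda(gh)$. Since
$$\Delta(xh)=\sum xh_1\ot h_2+\sum gh_1\ot xh_2,$$
we have
\begin{align*}
(\id\ot\Lambda)\Delta(xh)&=\sum gh_1\lambda(gh_2)=\lambda(gh)1,\\
(\Lambda\ot\id)\Delta(xh)&=g^{-1}\sum\lambda(gh_1)gh_2=\lambda(gh)1.
\end{align*}
So $\Lambda$ is a non-zero left and right integral, and $K$ is unimodular.

Assume that $S^2=I_u$ on $H$, and put $\tilde u=u\circ\pi\in U(K^*)$. Then $I_{\tilde u}=S^2$ on $H$. We have $S^2(x)=g^{-1}xg=-x$, and $u(gh)=-u(h)$ by Lemma \ref{translation}. Hence
$$I_{\tilde u}(xh)=\sum u(gh_1)\,xh_2\,u^{-1}(h_3)=-xS^2(h)=S^2(xh).$$
Thus $S^2$ is coinner on $K$, and $K$ is symmetric by Theorem \ref{cdn}. \qed

\begin{remark}
{\rm By (\ref{D}), the map $y\mapsto D(-,y)$ identifies the rational part of $H^*$ with the bicomodule $H$ whose left coaction is twisted by $\nu$. If $S^2$ is coinner, this bicomodule is isomorphic to $xH$. In that case $K$ is, as a coalgebra, the trivial coextension $H\oplus Rat(H^*)$ used in the embedding theorem of \cite{cdn}.}
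\end{remark}

To change the value of $\kappa$ we use Taft algebras. Let $q\in k$ be a root of unity of order $n$. The Hopf algebra $T_q$, of dimension $n^2$, is generated by a grouplike element $a$ and an element $z$ with
$$a^n=1,\quad z^n=0,\quad az=qza,\quad \Delta(z)=z\ot1+a\ot z.$$
In particular $T_1=k$. We have $S^2(z)=q^{-1}z$. So $S^2=I_\gamma$ for the character given by $\gamma(a)=q^{-1}$ and $\gamma(z)=0$, and then $S^4=I_{\gamma^2}$. In the basis $z^ia^j$, a left integral is non-zero only on $z^{n-1}a$. Hence $\kappa(T_q)=q^{-(n-1)}=q$.

\begin{theorem} \label{embedding}
Let $H$ be a Hopf algebra over any field.\\
(1) $H$ is a Hopf subalgebra of a unimodular Hopf algebra if and only if $H$ has a non-zero integral and $S^4=I_\beta$ for some character $\beta$ of $H$.\\
(2) $H$ is a Hopf subalgebra of a symmetric Hopf algebra if and only if the conditions in (1) hold and $S^2$ is coinner. If ${\rm char}\,k\neq2$, it is enough here that $S^2$ be coinner to first order.\\
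In both cases the larger Hopf algebra $K$ can be chosen with a Hopf algebra projection onto $H$, and pointed if $H$ is pointed. If $-\kappa(H)$ is a root of unity of order $n$, it can be chosen free of rank $2n^2$ over $H$. In particular, it can be chosen finite dimensional if $H$ is finite dimensional.
\end{theorem}
{\bf Proof:} Let $H$ be a Hopf subalgebra of a unimodular Hopf algebra $K$. Then $H$ has a non-zero integral by Theorem \ref{ace}, because $H_m=H\cap K_m$ for any $m$. By Lemma \ref{radford}, $S^4$ is implemented on $K$ by a character, and we restrict this character to $H$. If $K$ is symmetric, we also restrict to $H$ a functional that implements $S^2$. So the conditions are necessary.

For sufficiency, note first that the conditions in (1) pass to tensor products, as does the property that $S^2$ is coinner. Also $\kappa(A\ot B)=\kappa(A)\kappa(B)$, since the tensor product of two left integrals is a left integral.

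The Hopf algebra $H^{op}$ has the same coalgebra structure and the same integrals as $H$, and its antipode is $S^{-1}$. Hence $\kappa(H^{op})=\kappa(H)^{-1}$. We have $S^{-4}=I_{\beta^{-1}}$, where $\beta^{-1}$ is a character of $H^{op}$, and $S^{-2}$ is coinner if $S^2$ is. Therefore
$$H'=H\ot H^{op}\ot T_{-1}$$
satisfies the same conditions as $H$, and $\kappa(H')=-1$. (In characteristic $2$ the last factor is $k$.) Proposition \ref{onestep}, applied to $H'$, gives a Hopf algebra $K=H'\oplus xH'$ which is unimodular in case (1) and symmetric in case (2). It contains $H$, and $(\id\ot\eps\ot\eps)\pi$ is a projection onto $H$. The coradical of $K$ lies in $H'$, so $K$ is pointed if $H$ is. The assertion about the first order condition follows from Proposition \ref{root} and Theorem \ref{ace}, since $S^4$ is coinner.

If $-\kappa(H)$ has finite order $n$, we take instead $H'=H\ot T_q$ with $q=-\kappa(H)^{-1}$. Again $\kappa(H')=-1$, and now $K$ is free of rank $2n^2$ over $H$. If $H$ is finite dimensional, then $g$ has finite order, so $\kappa(H)=\alpha(g)^{-1}$ is a root of unity. \qed

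The theorem applies, for instance, to every Hopf algebra with a non-zero integral in which $S^2$ is implemented by a character. In finite dimension we obtain by duality the Hopf algebra version of Tachikawa's theorem.

\begin{co}
A finite dimensional Hopf algebra $B$ is a Hopf quotient of a finite dimensional Hopf algebra that is symmetric as an algebra if and only if $S^2$ is inner and $S^4$ is conjugation by a grouplike element of $B$.
\end{co}
{\bf Proof:} Apply Theorem \ref{embedding} to $H=B^*$. The transpose of $I_u$ is conjugation by $u$, and the characters of $H$ are the grouplike elements of $B$. \qed

\section{Sharpness of the results}

Let $G$ be a finite group with central elements $a,b$. Let $\chi:G\to k^\times$ be a group morphism such that $\chi(a)=\chi(b)=q$ has order $n>1$. Let $A$ be the biproduct of the corresponding quantum linear space with $kG$ \cite{as}. It is generated by $G$ and by elements $x,y$ such that, for $h\in G$,
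$$hx=\chi(h)xh,\quad hy=\chi(h)^{-1}yh,\quad yx=qxy,\quad x^n=y^n=0,$$
$$\Delta(x)=x\ot1+a\ot x,\qquad \Delta(y)=y\ot1+b\ot y.$$
Thus $S^2(x)=q^{-1}x$ and $S^2(y)=qy$. If $S^{2r}=I_u$, then by (\ref{skew})
\begin{equation} \label{qls}
u(ah)=q^{-r}u(h),\qquad u(bh)=q^ru(h)\qquad(h\in G).
\end{equation}
Conversely, let $u:G\to k^\times$ satisfy (\ref{qls}), and extend it by zero in positive degrees. Then $I_u(x^iy^jh)=u(a^ib^jh)u(h)^{-1}x^iy^jh$, so $I_u=S^{2r}$. The extension is a character if $u$ is a group morphism.

The next two examples show that the conditions on $S^2$ and on $S^4$ in Theorem \ref{embedding} are independent.

\begin{example} \label{book}
{\rm Suppose that $k$ contains a root of unity $q$ of order $4$. Let $G$ be cyclic of order $4$, generated by $a=b$. Then (\ref{qls}) has no solution for $r=1$, and for $r=2$ it is solved by the morphism $a\mapsto-1$. So $A$ embeds in a finite dimensional pointed unimodular Hopf algebra $K$, but in no symmetric Hopf algebra. In particular $K$ is not symmetric, although $S^2$ is the identity on $K_0$. Hence $H_1$ cannot be replaced by $H_0$ in Theorem \ref{firstorder}.}
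\end{example}

\begin{example}
{\rm Suppose that $k$ contains a root of unity $q$ of order $3$. Let $G=\langle a\rangle\times E$, where $a$ has order $3$ and $E$ is the Heisenberg group of order $27$. Let $z\in E$ be a central commutator of order $3$, put $b=az$, and let $\chi$ be trivial on $E$. The subgroup $\langle a\rangle\times\langle b\rangle$ has a morphism to $k^\times$ with $a\mapsto q^{-1}$ and $b\mapsto q$. Extending it along cosets, as in Corollary \ref{pointed}, we solve (\ref{qls}) for $r=1$. So $S^2$ is coinner. A character $\beta$ with $S^4=I_\beta$ would satisfy $\beta(z)=\beta(b)/\beta(a)=q^4\neq1$, which is impossible for a commutator. So $A$ embeds in no unimodular Hopf algebra.}
\end{example}

It remains to consider characteristic $2$, where Theorem \ref{firstorder} fails at every level of the coradical filtration. We need the following result of Cibils, Lauve and Witherspoon \cite{clw}, recalled in \cite[Section 2.3]{abdf}. Let ${\rm char}\,k=2$. Let $V$ have basis $v_1,v_2$, let $s$ act on it by $s\cdot v_1=v_1$ and $s\cdot v_2=v_1+v_2$, and give $V$ the braiding $v\ot v'\mapsto s\cdot v'\ot v$. Then the Nichols algebra of $V$ has basis
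$$v_1^i(v_1v_2+v_2v_1)^jv_2^l,\qquad 0\leq i,j\leq1,\quad 0\leq l\leq3.$$
In particular it has dimension $16$, and its top component is one dimensional, of degree $6$.

\begin{theorem} \label{chartwo}
Let ${\rm char}\,k=2$ and $n\geq1$. There is a finite dimensional pointed unimodular Hopf algebra $H$ which is not symmetric, although the restriction of $S^2$ to $H_n$ is coinner.
\end{theorem}
{\bf Proof:} Fix a power $N$ of $2$ with $N>n$. We construct $B=H^*$ as a biproduct over the commutative and cocommutative Hopf algebra
$$L=k[s]/(s^2-1)\ot k[e]/(e^2-e),$$
where $s$ is grouplike and $e$ is primitive. A Yetter--Drinfeld module over $L$ is a space with an action and a coaction that commute.

Make $V$ such a module by letting $s$ act as above and $e$ act as the identity, with coaction $v\mapsto s\ot v$. Let $R_1$ be its Nichols algebra. On the component of degree $d$, the element $e$ acts as $d$ and the coaction is $r\mapsto s^d\ot r$.

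Let $R_2=k[y]/(y^{2N})$ with $y$ primitive, and put $t=y^N$. Then $t$ is primitive and $t^2=0$. Hence $\tau(y)=y+t$ defines a Hopf algebra automorphism with $\tau(t)=t$ and $\tau^2=\id$. Let $s$ act on $R_2$ as $\tau$, let $e$ act as zero, and take the coaction
$$r'\mapsto(1+e)\ot r'+e\ot\tau(r').$$
Since $k[e]$ is the algebra of functions on the group of order $2$, this is the coaction corresponding to the action of that group through $\tau$. The braiding of $R_2$ with itself is the usual flip, so $R_2$ is a Hopf algebra in the Yetter--Drinfeld category.

For $r\in R_1$ of degree $d$ and $r'\in R_2$, the two mixed braidings are
$$r\ot r'\mapsto\tau^d(r')\ot r,\qquad r'\ot r\mapsto r\ot\tau^d(r').$$
They are mutually inverse. So the braided tensor product $R_1\ot R_2$ is again a Hopf algebra in this category. Let $B$ be its biproduct with $L$, of dimension $128N$. For $v\in V$ we have in $B$
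$$svs=s\cdot v,\quad ev=v(e+1),\quad sys=y+t,\quad ey=ye,\quad yv=v(y+t),$$
$$\Delta(v)=v\ot1+s\ot v,\qquad\Delta(y)=y\ot1+1\ot y+e\ot t.$$
Thus $S(v)=sv$, $S(y)=y+et$ and $S(t)=t$. It follows that
\begin{equation} \label{square}
S^2(v)=svs,\quad S^2(s)=s,\quad S^2(e)=e,\quad S^2(y)=y=sys+t.
\end{equation}
The Jacobson radical $J$ of $B$ is generated by $V$, $y$ and $1+s$, and $B/J\simeq k[e]\simeq k\times k$. So $H=B^*$ is pointed.

Since $t\in J^N\subseteq J^{n+1}$, formula (\ref{square}) shows that $S^2$ is conjugation by $s$ on $B/J^{n+1}=(H_n)^*$. Hence $S^2$ is coinner on $H_n$.

Next we show that $H$ is unimodular. Let $\omega$ span the top component of $R_1$, and put $\Lambda=\omega y^{2N-1}(1+s)(1+e)\neq0$. As $\omega$ has even degree, it commutes with $e$ and with $y$. The involution $s$ preserves the lines $k\omega$ and $ky^{2N-1}$, so it acts trivially on them. Therefore $V\Lambda=0$, $y\Lambda=e\Lambda=0$ and $s\Lambda=\Lambda$. This means that $\Lambda$ is a left integral in $B$. Consequently $\Lambda b=\zeta(b)\Lambda$ for some character $\zeta$ of $B$. Any character vanishes on $J$, and $\zeta(e)=0$ because $(1+e)e=0$. So $\zeta=\eps$, and $\Lambda$ is a left and right integral on $H$.

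Finally, suppose that $S^2(b)u=ub$ for some invertible $u\in B$ and all $b\in B$. Grade $B$ by giving degree $1$ to $V$ and degree $0$ to $y,s,e$. As $S^2$ preserves degrees, we may replace $u$ by its component of degree $0$, which is still invertible. Then $u=f+f's$, with $f,f'$ in the commutative algebra $R_2\ot k[e]$. The equation $yu=uy$ gives $f't=0$, so $f'$ is a multiple of $y$. The image of $u$ in the quotient $B/(y)=R_1\#L$ is therefore a non-zero element $p(e)$ of $k[e]$. In this quotient the equation for $b=v_2$ reads
$$(v_1+v_2)\,p(e)=p(e)\,v_2=v_2\,p(e+1).$$
Comparing the coefficients of $v_1$ in $V\ot L$ gives $p(e)=0$, a contradiction. So $S^2$ is not inner on $B$, and $H$ is not symmetric by Theorem \ref{cdn}. \qed

\begin{remark}
{\rm For this $H$, Lemma \ref{unipotent} shows that $S^2$ and some $I_u$ induce the same automorphism of $\gr H$. So $S^2$ is coinner on $\gr H$, and $\gr H$ is symmetric by Lemma \ref{grunimodular} and Theorem \ref{cdn}. Thus Corollary \ref{graded} also fails in characteristic $2$. The example has two grouplike elements. We do not know whether there is one with a single grouplike element, that is, whether a finite dimensional local Hopf algebra in characteristic $2$ can fail to be a symmetric algebra.}
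\end{remark}

\begin{thebibliography}{99}
\bibitem{abdf} N. Andruskiewitsch, D. Bagio, S. Della Flora, D. Fl\^ores, Examples of finite-dimensional pointed Hopf algebras in characteristic 2, arXiv:2005.08043.
\bibitem{ace} N. Andruskiewitsch, J. Cuadra, P. Etingof, On two finiteness conditions for Hopf algebras with nonzero integral, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 401--440.
\bibitem{ad} N. Andruskiewitsch, S. D\u{a}sc\u{a}lescu, Co-Frobenius Hopf algebras and the coradical filtration, Math. Z. 243 (2003), 145--154.
\bibitem{as} N. Andruskiewitsch, H.-J. Schneider, Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$, J. Algebra 209 (1998), 658--691.
\bibitem{bbt} M. Beattie, D. Bulacu, B. Torrecillas, Radford's $S^4$ formula for co-Frobenius Hopf algebras, J. Algebra 307 (2007), 330--342.
\bibitem{cdn} F. Casta\~no Iglesias, S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu, Symmetric coalgebras, J. Algebra 279 (2004), 326--344; arXiv:math/0311003.
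\bibitem{clw} C. Cibils, A. Lauve, S. Witherspoon, Hopf quivers and Nichols algebras in positive characteristic, Proc. Amer. Math. Soc. 137 (2009), 4029--4041.
\bibitem{dnr} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu, \c{S}. Raianu, Hopf Algebras: An Introduction, Marcel Dekker, 2001.
\bibitem{fss} J. Fuchs, G. Schaumann, C. Schweigert, Eilenberg--Watts calculus for finite categories and a bimodule Radford $S^4$ theorem, Trans. Amer. Math. Soc. 373 (2020), 1--40.
\bibitem{mont} S. Montgomery, Hopf Algebras and Their Actions on Rings, CBMS 82, Amer. Math. Soc., 1993.
\bibitem{mur} W. Murray, Bilinear forms on Frobenius algebras, arXiv:1401.6486.
\bibitem{os} U. Oberst, H.-J. Schneider, \"Uber Untergruppen endlicher algebraischer Gruppen, Manuscripta Math. 8 (1973), 217--241.
\bibitem{rad} D. E. Radford, Hopf Algebras, World Scientific, 2012.
\bibitem{rs} D. E. Radford, H.-J. Schneider, On the even powers of the antipode of a finite-dimensional Hopf algebra, J. Algebra 251 (2002), 185--212.
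\bibitem{ss} T. Shibata, K. Shimizu, Nakayama functors for coalgebras and their applications to Frobenius tensor categories, arXiv:2110.08739.
\bibitem{suz} S. Suzuki, Unimodularity of finite dimensional Hopf algebras, Tsukuba J. Math. 20 (1996), 231--238.
\bibitem{ywz} H. Yadav, X. Wang, Q. Zhang, Quadratic elements and Witt classes of rank-one modular tensor categories, arXiv:2612.04962.
\end{thebibliography}

\end{document}
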